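\documentclass[oneside,english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{The Horn problem for bounded selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finitely many bounded selfadjoint operators can be replaced by
approximately equivalent ones with zero sum exactly when their spectral data
are limits of finite lists satisfying the Horn inequalities. The proof also
settles the spectral problem for all star-shaped graphs, the wild ones included.
\end{abstract}

\maketitle

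\section{Introduction}

Let $H$ be a separable, infinite dimensional Hilbert space. For a bounded
selfadjoint operator $a$ on $H$, write $\mathcal{O}(a)$ for the norm closure of
the set $\{uau^{*}:u\text{ unitary}\}$. By the Weyl--von Neumann theorem,
$\mathcal{O}(a)$ is determined by the essential spectrum of $a$ and the
multiplicities of its isolated eigenvalues (cf. \cite[Section II.4]{davidson}).
The \emph{Horn problem} for $a_{1},\dots,a_{p}$ asks whether the equation
\begin{equation}
b_{1}+b_{2}+\cdots+b_{p}=0,\qquad b_{j}\in\mathcal{O}(a_{j}),\label{eq:horn}
\end{equation}
has a solution. For matrices, the answer is given by the trace identity and the
inequalities of Horn, as proved by Klyachko \cite{klyachko} and by Knutson and
Tao \cite{KT}; see \cite{fulton} for any number of summands. A $p$-tuple of real
lists of a common finite length which satisfies these conditions will be called
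a \emph{Horn tuple}.

Friedland \cite{friedland} obtained analogues for positive compact operators,
and Bercovici, Li and Timotin \cite{BLT} solved the problem for all compact
selfadjoint operators. The Horn inequalities also hold in every finite factor
\cite{bcdlt}. For $p=2$, the distance between two orbits was found by Azoff and
Davis \cite{AD}. With three or more noncompact summands, a difficulty appears
already when multiplicities are ignored. Given finite sets
$\sigma_{1},\dots,\sigma_{p}$, one asks whether there are selfadjoint operators
with spectra in these sets and with zero sum. This is the \emph{spectral
problem} for the star-shaped graph whose $j$th leg has $|\sigma_{j}|-1$
vertices. Kruglyak, Rabanovich and Samoilenko \cite{KRS} solved it for scalar
sums of projections, and Coxeter functors give the answer for Dynkin and
extended Dynkin graphs \cite{KPS,OS,AOS}. We know of no earlier solution for a
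general wild graph.

Our aim is to solve both problems in general. Denote by $s_{k}(x)$ the distance
from an operator $x$ to the operators of rank less than $k$. A bounded sequence
of Hermitian matrices $A_{n}$, of arbitrary sizes, will be said to
\emph{converge spectrally} to $a$ if
\[
\lim_{n\to\infty}s_{k}(\varphi(A_{n}))=s_{k}(\varphi(a))
\]
for all $k\ge1$ and all continuous real functions $\varphi$. This is a condition
on the eigenvalue lists of the $A_{n}$. It says that the spectra converge to the
spectrum of $a$, that an isolated eigenvalue of finite multiplicity $m$ is
approached by exactly $m$ eigenvalues, and that the number of eigenvalues near a
point of the essential spectrum tends to infinity. We prove the following
statements.
\begin{enumerate}
\item Equation (\ref{eq:horn}) has a solution if and only if some sequence of
Horn tuples converges spectrally to $(a_{1},\dots,a_{p})$. The minimum of
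$\|b_{1}+\cdots+b_{p}\|$ is attained, and it is likewise a limit of matrix
minima (Theorem \ref{thm:horn}).
\item For nonempty compact sets $\sigma_{j}\subset\mathbb{R}$, the spectral
problem has a solution if and only if
\begin{equation}
\sum_{j=1}^{p}\max_{c\in\sigma_{j}}\bigl[n(X_{j}>c)+n(Y_{j}<c)\bigr]\ge m+m'
\label{eq:count}
\end{equation}
whenever $X_{j}$ are $m\times m$ and $Y_{j}$ are $m'\times m'$ Hermitian
matrices with $\sum X_{j}$ positive definite and $\sum Y_{j}$ negative definite
(Theorem \ref{thm:spectral}). Here $n(X>c)$ and $n(X<c)$ count the eigenvalues
of $X$ above and below $c$.
\end{enumerate}
If $a$ has finite spectrum, its unitary orbit is closed, so for such operators
(1) concerns the unitary orbits themselves. We do not treat unitary orbits which
are not closed.

The content of (1) is that infinite dimensions produce no new solutions. This
is not a general feature of operator equations. Two isometries $x_{1},x_{2}$
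with complementary ranges satisfy
\begin{equation}
(x_{1}x_{1}^{*}-x_{1}^{*}x_{1})+(x_{2}x_{2}^{*}-x_{2}^{*}x_{2})=-1,
\label{eq:cuntz}
\end{equation}
and no matrices come close to doing so. The matrices in (1) are not compressions
of the given operators. They are assembled algebraically, using the relation
between Horn's problem and stable representations of quivers \cite{king,CBG}.
The main point is that every linear relation among the multiplicities of
approximate matrix solutions comes from a rigid representation. Such a relation
says that a certain operator is invertible, and in this form it survives in
Hilbert space.

Section 2 translates the problem into the language of quivers and proves the one
estimate that we need. Section 3 collects some facts about presentations. In
Section 4 we construct the rigid presentations just mentioned, and in Section 5
we use them to replace infinite multiplicities by finite ones. Statements (1)
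and (2) are deduced in Sections 6 and 7.

\section{Systems and Slopes}

All quivers will be finite and without oriented cycles. An arrow $e$ goes from
the vertex $e^{-}$ to the vertex $e^{+}$. A \emph{representation} $V$ consists of
complex vector spaces $V_{w}$, of any dimension, and linear maps
$V_{e}:V_{e^{-}}\to V_{e^{+}}$. The word \emph{module} is reserved for finite
dimensional representations. Every finite set of vectors in a representation is
contained in a submodule. The spaces $\Hom(V,V')$ and $\Ext(V,V')$ are the kernel
and cokernel of the map
\begin{equation}
\begin{gathered}
d:\bigoplus_{w}\Hom_{\mathbb{C}}(V_{w},V'_{w})\to
\bigoplus_{e}\Hom_{\mathbb{C}}(V_{e^{-}},V'_{e^{+}}),\\
(d\varphi)_{e}=V'_{e}\varphi_{e^{-}}-\varphi_{e^{+}}V_{e},
\end{gathered}\label{eq:d}
\end{equation}
and the higher extension groups vanish. Homomorphisms are not assumed to be
continuous, even between Hilbert spaces. For modules, the \emph{Euler form} is
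\begin{align*}
\langle V,V'\rangle&=\dim\Hom(V,V')-\dim\Ext(V,V')\\
&=\sum_{w}\dim V_{w}\dim V'_{w}-\sum_{e}\dim V_{e^{-}}\dim V'_{e^{+}}.
\end{align*}

We will work with equations more general than (\ref{eq:horn}), which include
those for the locally scalar representations of \cite{KR}. Fix a quiver $\Gamma$
and a finite set of \emph{labels} $j$, each assigned to a vertex $v(j)$. A
\emph{system} consists of Hilbert spaces $H_{v}$, bounded operators
$x_{e}:H_{e^{-}}\to H_{e^{+}}$, and selfadjoint operators $a_{j}$ on $H_{v(j)}$
with finite spectra. Set
\[
\mu_{v}=\sum_{v(j)=v}a_{j}+\sum_{e^{+}=v}x_{e}x_{e}^{*}-\sum_{e^{-}=v}x_{e}^{*}x_{e}.
\]
We write $s<\mu<t$ if the spectrum of each $\mu_{v}$ lies in the open interval
$(s,t)$, and $\mu=u$ if each $\mu_{v}$ equals the scalar $u$. Horn's problem is
the case of one vertex and no arrows.

Choose for each label a list of rational numbers $c_{j,1}>\cdots>c_{j,k_{j}}$.
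In this section we only consider systems for which the spectrum of each $a_{j}$
is contained in its list. Form a quiver $Q$ by attaching to $\Gamma$ the
\emph{legs}
\[
(j,1)\to(j,2)\to\cdots\to(j,k_{j}-1)\to(j,k_{j})=v(j).
\]
A system determines a representation $M$ of $Q$. The space $M_{(j,i)}$ is the sum
of the eigenspaces of $a_{j}$ for $c_{j,1},\dots,c_{j,i}$, and the maps on the
legs are the inclusions. Thus the multiplicity of $c_{j,i}$ is the dimension of
the cokernel of $M_{(j,i-1)}\to M_{(j,i)}$, where $M_{(j,0)}=0$.

We obtain an isomorphic representation $\widetilde{M}$ if we replace the
inclusion of $M_{(j,i)}$ into $M_{(j,i+1)}$ by
$((a_{j}-c_{j,i+1})|M_{(j,i)})^{1/2}$. The isomorphism is given on each
$M_{(j,i)}$ by an invertible function of $a_{j}$. Put
\[
\theta_{(j,i)}=c_{j,i}-c_{j,i+1}\quad(i<k_{j}),\qquad
\theta_{v}=\sum_{v(j)=v}c_{j,k_{j}}\quad(v\in\Gamma).
\]
A direct calculation gives, for each vertex $w$ of $Q$,
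\begin{equation}
\theta_{w}+\sum_{e^{+}=w}\widetilde{M}_{e}\widetilde{M}_{e}^{*}
-\sum_{e^{-}=w}\widetilde{M}_{e}^{*}\widetilde{M}_{e}=
\begin{cases}
\mu_{w} & \text{if }w\in\Gamma,\\
0 & \text{if }w\notin\Gamma.
\end{cases}\label{eq:moment}
\end{equation}

For a module $V$ define $\theta(V)=\sum_{w}\theta_{w}\dim V_{w}$ and
$r(V)=\sum_{v\in\Gamma}\dim V_{v}$. If $V\ne0$ and $r(V)=0$, then $\theta(V)>0$.
Hence every nonzero module has a \emph{slope}
$\theta(V)/r(V)\in\mathbb{Q}\cup\{+\infty\}$. The module is \emph{semistable}
(resp. \emph{stable}) if its proper nonzero submodules have no larger (resp.
strictly smaller) slope. The stable modules of infinite slope are the simple
modules at the vertices outside $\Gamma$.

Each module has a Harder--Narasimhan filtration, whose factors are semistable
with decreasing slopes, and this can be refined to a filtration with stable
factors of the same slopes. Denote by $\C_{>s}$ the class of modules (including
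$0$) for which all these slopes exceed $s$. The classes $\C_{\le s}$,
$\C_{\ge s}$, $\C_{<s}$ are defined in the same way. Recall that $\C_{>s}$ is
closed under quotients and extensions, $\C_{\le s}$ is closed under submodules
and extensions, and $\Hom(\C_{>s},\C_{\le s})=0$. Every module $V$ has a unique
submodule $V_{>s}\in\C_{>s}$ with $V/V_{>s}\in\C_{\le s}$. The pair
$\C_{\ge s},\C_{<s}$ has the same properties.

The first lemma is a known form of the Kempf--Ness theorem; compare
\cite{klyachko,CBG}.

\begin{lem}
\label{lem:king}A stable module of finite slope $u$ is isomorphic to the
representation of a finite dimensional system with $\mu=u$. Conversely, the
representation of such a system, if nonzero, is semistable of slope $u$.
\end{lem}

\begin{proof}
By King's theorem \cite[Proposition 6.5]{king}, a module is a direct sum of
stable modules of slope $u$ if and only if it has scalar products for which the
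left side of (\ref{eq:moment}) equals $u$ on $\Gamma$ and $0$ elsewhere. This
gives the second assertion.

For the first, let $y_{i}:V_{i}\to V_{i+1}$ be the maps along one leg, omit the
index $j$, and set $b_{1}=c_{1}$, $b_{i}=c_{i}+y_{i-1}y_{i-1}^{*}$. The equations
on the leg say that $y_{i}^{*}y_{i}=b_{i}-c_{i+1}>0$. Thus
$y_{i}=w_{i}(b_{i}-c_{i+1})^{1/2}$ for an isometry $w_{i}$. After identifying
$V_{i}$ with $w_{i}V_{i}$, we have $b_{i+1}=b_{i}\oplus c_{i+1}$. The module is
therefore $\widetilde{M}$ for the system with $a_{j}=b_{k_{j}}$.
\end{proof}

The next argument is the quiver version of the Bochner vanishing technique for
vector bundles.

\begin{lem}
\label{lem:vanishing}Let $M$ be the representation of a system with $s<\mu<t$.
Then $\Hom(X,M)=0$ for $X\in\C_{\ge t}$, and $\Hom(M,Y)=0$ for $Y\in\C_{\le s}$.
\end{lem}

\begin{proof}
Consider two systems, one of them finite dimensional, with operators $\mu,\mu'$.
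Let $V,V'$ be their representations in the form which satisfies
(\ref{eq:moment}). For bounded maps $\varphi_{w}:V_{w}\to V'_{w}$, set
$(d'\varphi)_{e}=V_{e}^{\prime*}\varphi_{e^{+}}-\varphi_{e^{-}}V_{e}^{*}$. When
the Hilbert--Schmidt norms $\|d\varphi\|^{2}$ and $\|d'\varphi\|^{2}$ are
expanded, the mixed terms agree. By (\ref{eq:moment}),
\begin{equation}
\|d\varphi\|^{2}\ge\|d\varphi\|^{2}-\|d'\varphi\|^{2}
=\sum_{v\in\Gamma}\bigl[\tr(\varphi_{v}\mu_{v}\varphi_{v}^{*})
-\tr(\varphi_{v}^{*}\mu'_{v}\varphi_{v})\bigr].\label{eq:bochner}
\end{equation}

It suffices to prove the lemma for stable $X$ and $Y$. A homomorphism $X\to M$
vanishes at the vertices of $\Gamma$. This is trivial if $X$ has infinite slope,
and otherwise it follows from Lemma \ref{lem:king} and (\ref{eq:bochner}). It
then vanishes on the legs, because the leg maps of $M$ are injective.

Next take $V=\widetilde{M}$, and let $V'=Y$ be realized by Lemma \ref{lem:king}.
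Inequality (\ref{eq:bochner}) bounds $\|\varphi_{v}\|$, $v\in\Gamma$, by a
constant multiple of $\|d\varphi\|$. The leg maps of $Y$ are injective, so the
identity $Y_{e}\varphi_{e^{-}}=(d\varphi)_{e}+\varphi_{e^{+}}V_{e}$ extends this
bound to all vertices. Thus $d$ is bounded below on the space of bounded
$\varphi$. Now, $d$ is the transpose of the bounded operator
\begin{equation}
\begin{gathered}
g_{Y}(V):\bigoplus_{e}V_{e^{-}}\otimes Y_{e^{+}}^{*}\to
\bigoplus_{w}V_{w}\otimes Y_{w}^{*},\\
\xi\otimes\eta\mapsto\xi\otimes(\eta\circ Y_{e})-V_{e}\xi\otimes\eta.
\end{gathered}\label{eq:gY}
\end{equation}
It follows that $g_{Y}(V)$ is onto. Its transpose is then injective on all linear
functionals, bounded or not, and this means that $\Hom(V,Y)=0$.
\end{proof}

\section{Presentations}

A \emph{presentation} is a homomorphism $f:P_{1}\to P_{0}$ of projective modules.
For each representation $V$, it induces a map
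\[
f(V):\Hom(P_{0},V)\to\Hom(P_{1},V).
\]
Both sides are finite direct sums of the spaces $V_{w}$, and $f(V)$ is a matrix
whose entries are fixed linear combinations of paths, evaluated on $V$. Every
such matrix comes from a presentation. An example is the map $g_{Y}$ in
(\ref{eq:gY}), which is defined for any module $Y$ and satisfies
\begin{equation}
\Hom(V,Y)=(\coker g_{Y}(V))^{*},\qquad\Ext(V,Y)=(\ker g_{Y}(V))^{*}.
\label{eq:gY-dual}
\end{equation}
We say that $f$ is injective, surjective, or bijective \emph{on} $V$ if $f(V)$
has this property. By the snake lemma, injectivity passes to subrepresentations,
surjectivity passes to quotients, and both pass to extensions. The \emph{weight}
of $f$ is the linear form
\[
\ell_{f}(V)=\dim\Hom(P_{0},V)-\dim\Hom(P_{1},V)
\]
on dimension vectors.

Put $C_{f}=\coker f$. Since the range of $f$ is projective, $\ker f$ is a direct
summand of $P_{1}$, and
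\begin{equation}
\ker f(V)=\Hom(C_{f},V),\qquad\coker f(V)=\Ext(C_{f},V)\oplus\Hom(\ker f,V).
\label{eq:ker-coker}
\end{equation}
The Nakayama functor $\nu$ satisfies $\Hom(P,V)^{*}=\Hom(V,\nu P)$ for projective
modules $P$ and all representations $V$. Hence the module $Y_{f}=\ker\nu f$
satisfies
\begin{equation}
(\coker f(V))^{*}=\Hom(V,Y_{f}).\label{eq:Yf}
\end{equation}
As $\ker f$ is projective and $\coker\nu f$ is injective, we also have
\begin{equation}
\ell_{f}(V)\le\langle C_{f},V\rangle,\qquad-\ell_{f}(V)\le\langle V,Y_{f}\rangle
\label{eq:weight-bounds}
\end{equation}
for every module $V$.

Presentations will be obtained from the following known result. \emph{If an
integral linear form $\ell$ vanishes on a module $V$ and is nonnegative on its
quotients, then some presentation of weight $m\ell$, $m\ge1$, is bijective on
$V$.} Indeed, King's criterion \cite{king} provides a semi-invariant of such a
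weight which is nonzero at $V$, and semi-invariants are spanned by the functions
$\det f(V)$ \cite{DW,SVdB}. (At vertices where $V$ is zero, the weight can be
adjusted freely by adding projective summands.)

\begin{lem}
\label{lem:generic}Let $\ell$ be an integral linear form which is nonnegative on
the quotients of a module $V$, and nonpositive on the submodules of a module
$V'$. Then some presentation of weight $m\ell$, $m\ge1$, is surjective on $V$ and
injective on $V'$.
\end{lem}

\begin{proof}
Take the Harder--Narasimhan filtrations of $V$ and $V'$ for the slope
$\ell/\dim$. A factor $G$ of $V$ has slope $c\ge0$. By the result just quoted,
some presentation of weight $m(\ell-c\dim)$, with $mc$ an integer, is bijective
on $G$. Let $A$ be the path algebra. Adding the presentation $0\to A^{mc}$, we
obtain one of weight $m\ell$ which is surjective on $G$. A factor of $V'$ has
slope $c\le0$, and adding $A^{m|c|}\to0$ gives a presentation which is injective
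on that factor.

After taking direct powers and adding identity maps, all these presentations lie
in the same space $\Hom(P_{1},P_{0})$. Each factor thus imposes a nonempty
Zariski open condition on this space, and we choose a point which satisfies them
all.
\end{proof}

\section{Windows and Rigid Presentations}

Fix rational numbers $s<t$. The class $\W=\C_{>s}\cap\C_{<t}$ will be called the
\emph{window}. A presentation is \emph{separating} if it is surjective on all
modules in $\C_{>s}$ and injective on all modules in $\C_{<t}$. By
(\ref{eq:ker-coker}) and (\ref{eq:Yf}), this is equivalent to
\begin{equation}
C_{f}\in\C_{\ge t}\quad\text{and}\quad Y_{f}\in\C_{\le s}.\label{eq:separating}
\end{equation}
In particular, a separating presentation is surjective on its own cokernel, so
that $\Ext(C_{f},C_{f})=0$; in other words, $C_{f}$ is rigid. Lemma
\ref{lem:vanishing} has the following consequence.

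\begin{cor}
\label{cor:bijective}A separating presentation is bijective on the representation
of every system with $s<\mu<t$.
\end{cor}

The weight of a separating presentation vanishes on $\W$. We will show that these
weights account for all linear forms which vanish on $\W$. For a module $X$,
write $\overline{X}=X/X_{>s}$, and define the \emph{defect} of $X$ to be the pair
\[
\bigl(sr(\overline{X})-\theta(\overline{X}),\ \dim\overline{X}\bigr).
\]
Its first entry is a nonnegative rational number with bounded denominator.
Defects are therefore well ordered lexicographically.

\begin{lem}
\label{lem:defect}Let $X\subset X'$ be modules with $X'/X\in\C_{>s}$. Either the
induced map $\overline{X}\to\overline{X'}$ is an isomorphism, or $X'$ has smaller
defect than $X$.
\end{lem}

\begin{proof}
The kernel of this map is in $\C_{\le s}$, so $\theta-sr$ is nonpositive on it.
The cokernel is a quotient of $X'/X$, so $\theta-sr$ is positive on it unless it
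is zero. Thus the first entry of the defect does not increase, and it decreases
unless the map is onto. If the map is onto but not injective, the second entry
decreases.
\end{proof}

\begin{lem}
\label{lem:constant}Let $f$ be a presentation whose weight vanishes on $\W$. Let
$W_{0},W_{1}$ be semistable modules with the same dimension vector and with slope
$u\in(s,t)$. If $f$ is bijective on $W_{1}$, then it is bijective on $W_{0}$.
\end{lem}

\begin{proof}
We may assume that $W_{0}$ and $W_{1}$ have the same underlying spaces $E_{w}$.
Choose integers $h(w)\ge0$ such that $d_{e}=h(e^{+})-h(e^{-})\ge1$ for all
arrows. Define a representation $\Lambda$ by
\[
\Lambda_{w}=E_{w}\otimes\mathbb{C}[z],\qquad\Lambda_{e}=W_{0,e}+z^{d_{e}}W_{1,e}.
\]
Evaluation at a point $\zeta\in\mathbb{C}$ maps $\Lambda$ onto a module
$\Lambda(\zeta)$, and $\Lambda(0)=W_{0}$. For $\zeta\ne0$, the module
$\Lambda(\zeta)$ is isomorphic to the one with maps
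$W_{1,e}+\zeta^{-d_{e}}W_{0,e}$. Semistability is an open condition, so for large
$|\zeta|$ this module is semistable and $f$ is bijective on it.

For $k\ge0$, the polynomials of degree at most $k+h(w)$ at each vertex $w$ form a
submodule $Z_{k}\subset\Lambda$, and $Z_{k+1}/Z_{k}\cong W_{1}$. By Lemma
\ref{lem:defect}, the maps $\overline{Z_{k}}\to\overline{Z_{k+1}}$ are
isomorphisms for large $k$. We obtain a module $Y\in\C_{\le s}$ and a
homomorphism $\varphi:\Lambda\to Y$ such that
\[
Z_{k}\cap\ker\varphi=(Z_{k})_{>s}\quad\text{for large }k.
\]
The space $\coker g_{Y}(\Lambda)$ is finitely generated over $\mathbb{C}[z]$. Its
reduction modulo $z$ is $\coker g_{Y}(W_{0})$, which is zero because
$\Hom(W_{0},Y)=0$. It is therefore annihilated by a polynomial $q$ with $q(0)=1$,
and (\ref{eq:gY-dual}) shows that $\varphi(q\Lambda)=0$. For large $k$, the module
$Z=(Z_{k})_{>s}$ thus contains $qZ_{0}$, so evaluation at $0$ maps $Z$ onto
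$W_{0}$.

On the other hand, evaluation at sufficiently many large points embeds $Z$ in a
direct sum of modules $\Lambda(\zeta)$. Hence $Z\in\C_{\le u}$, and $f$ is
injective on $Z$. In particular $Z\in\W$, so $\ell_{f}(Z)=0$ and $f$ is bijective
on $Z$. It follows that $f$ is surjective on $W_{0}$. Since $\ell_{f}(W_{0})=0$,
the lemma is proved.
\end{proof}

When $\W=0$, the next theorem is essentially Asai's description \cite{asai} of the
chambers in a space of stability conditions. The idea of passing to a tilted
category of finite length comes from that work. Lemma \ref{lem:constant} is what
allows us to use it when $\W\ne0$.

\begin{thm}
\label{thm:span}The rational linear forms which vanish on $\W$ are spanned by
weights of separating presentations.
\end{thm}

\begin{proof}
Fix a rational $u\in(s,t)$. Let $\mathcal{H}$ consist of the objects $E$ in the
bounded derived category of modules such that $H^{0}(E)\in\C_{\ge u}$,
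$H^{-1}(E)\in\C_{<u}$, and all other cohomology vanishes. This is an abelian
category whose Grothendieck group is the lattice of dimension vectors \cite{HRS}.

The additive function $\theta-ur$ is nonnegative on $\mathcal{H}$ and has bounded
denominators. It vanishes precisely on the class $\mathcal{S}$ formed by $0$ and
the semistable modules of slope $u$. Thus $\mathcal{S}$ is a Serre subcategory,
and all objects of $\mathcal{H}/\mathcal{S}$ have finite length. In the exact
sequence
\begin{equation}
K_{0}(\mathcal{S})\to K_{0}(\mathcal{H})\to K_{0}(\mathcal{H}/\mathcal{S})\to0,
\label{eq:K0}
\end{equation}
the last group is freely generated by the simple objects, so there are only
finitely many of these. Represent them by $S_{1},\dots,S_{n}\in\mathcal{H}$. The
multiplicity of $S_{i}$ as a composition factor defines an integral linear form
$\ell_{i}$, which is nonnegative on $\C_{\ge u}$ and nonpositive on $\C_{<u}$.

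Let $J$ be the set of those $i$ for which $\ell_{i}$ vanishes on $\W$. We claim
that the forms $\ell_{i}$, $i\in J$, span all forms which vanish on $\W$. By
(\ref{eq:K0}), it suffices to show that the class of $S_{i}$, $i\notin J$, is a
difference of classes of modules in $\W$. Such an $S_{i}$ is a composition factor
either of some $W\in\W\cap\C_{\ge u}$, or of $W[1]$ for some $W\in\W\cap\C_{<u}$.

In the first case, a subobject of $W$ in $\mathcal{H}$ is a module
$X\in\C_{\ge u}$ with a map $X\to W$ whose kernel is in $\C_{<u}$. Therefore
$X\in\C_{<t}$, so $X\in\W$. In the second case, a quotient of $W[1]$ in
$\mathcal{H}$ has the form $Y[1]$, where $Y\in\C_{<u}$ receives a map from $W$
with cokernel in $\C_{\ge u}$. Therefore $Y\in\C_{>s}$, so $Y\in\W$. Composition
series in $\mathcal{H}/\mathcal{S}$ lift to filtrations in $\mathcal{H}$, and the
claim follows.

Now fix $i\in J$. Choose $V_{1},\dots,V_{N}\in\mathcal{S}$ whose dimension vectors
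span, over $\mathbb{Q}$, those of all modules in $\mathcal{S}$. Lemma
\ref{lem:generic} gives a presentation $f$ of weight $m\ell_{i}$ which is
surjective on all $V_{k}$ and $H^{0}(S_{k})$, and injective on all
$H^{-1}(S_{k})$. We will show that $f$ is separating.

Since $\ell_{i}(V_{k})=0$, $f$ is bijective on each $V_{k}$. Given
$W\in\mathcal{S}$, there are integers $b\ge1$ and $\alpha_{k},\beta_{k}\ge0$ such
that
\[
W^{b}\oplus\bigoplus_{k}V_{k}^{\alpha_{k}}\quad\text{and}\quad
\bigoplus_{k}V_{k}^{\beta_{k}}
\]
have the same dimension vector. By Lemma \ref{lem:constant}, $f$ is bijective on
$W$.

View $f$ as a complex in degrees $-1,0$, and call $E\in\mathcal{H}$ \emph{good} if
$\Hom(f,E[k])=0$ in the derived category for all $k\ne0$. Since
$E\cong H^{0}(E)\oplus H^{-1}(E)[1]$, this means that $f$ is surjective on
$H^{0}(E)$ and injective on $H^{-1}(E)$. Thus each $S_{k}$ is good. We have just
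seen that the functors $\Hom(f,-[k])$ vanish on $\mathcal{S}$ for every $k$,
including $k=0$. They therefore turn morphisms with kernel and cokernel in
$\mathcal{S}$ into isomorphisms. Hence goodness depends only on the isomorphism
class in $\mathcal{H}/\mathcal{S}$. It also passes to extensions, so every object
of $\mathcal{H}$ is good.

We conclude that $f$ is surjective on $\C_{\ge u}$ and injective on $\C_{<u}$. As
$\ell_{f}$ vanishes on $\W$, $f$ is bijective on $\W\cap\C_{\ge u}$ and on
$\W\cap\C_{<u}$. Taking extensions, we see that $f$ is separating.
\end{proof}

By the theorem, we can choose finitely many separating presentations whose
weights span the forms vanishing on $\W$. Their direct sum will be called a
\emph{complete} presentation. It is again separating.

\begin{cor}
\label{cor:perp}Let $f$ be a complete presentation, and let $g$ be a presentation
which is bijective on all modules in $\W$. Then $g$ is bijective on every
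representation $Z$ on which $f$ is bijective.
\end{cor}

\begin{proof}
Write $C=C_{f}$ and $P=\ker f$, and let $\mathcal{P}\supset\W$ be the category of
modules on which $f$ is bijective. By (\ref{eq:ker-coker}),
$\Ext(C,C)=\Hom(P,C)=0$. The modules $V$ with $\Hom(P,V)=0$ are those of a full
subquiver, and $\mathcal{P}$ consists of the ones which also satisfy
$\Hom(C,V)=\Ext(C,V)=0$. Such a perpendicular category of a rigid module is an
exact abelian subcategory, closed under extensions, and equivalent to the
category of modules of a quiver without oriented cycles \cite{GL,schofield}.

Completeness implies that the dimension vectors of $\mathcal{P}$ lie in the span
of those of $\W$. Thus, if $N\in\mathcal{P}$ and $\langle N,W\rangle=0$ for all
$W\in\W$, then $\langle N,V\rangle=0$ for all $V\in\mathcal{P}$. Taking for $V$ an
injective cogenerator of $\mathcal{P}$, we get $N=0$.

On $\mathcal{P}$, the source and target of $g(V)$ are exact functors of $V$, so
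they are represented by projective objects of $\mathcal{P}$. Therefore $g(V)$ is
induced by a map $g'$ between these objects. Formula (\ref{eq:ker-coker}),
applied within $\mathcal{P}$, shows that both $N=\ker g'$ and $N=\coker g'$
satisfy $\langle N,W\rangle=0$ for $W\in\W$. Hence $g'$ is an isomorphism, and $g$
is bijective on $\mathcal{P}$.

It remains to show that each submodule $Z'\subset Z$ lies in a submodule
$Z''\in\mathcal{P}$ of $Z$. A basis of $\Ext(C,Z')$ defines an extension
$0\to Z'\to E\to C^{k}\to0$, and $\Ext(C,E)=0$ because $C$ is rigid. Since
$\Ext(C,Z)=0$, the inclusion of $Z'$ extends to a map $E\to Z$. Its range $Z''$
satisfies $\Ext(C,Z'')=0$ as a quotient of $E$, and
$\Hom(C,Z'')=\Hom(P,Z'')=0$ as a submodule of $Z$.
\end{proof}

\section{Finite Models}

We can now prove the main technical result. The eigenvalues in its statement are
arbitrary real numbers. Equation (\ref{eq:cuntz}) shows that oriented cycles
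cannot be allowed in $\Gamma$.

\begin{thm}
\label{thm:model}Consider a system with $s<\mu<t$, and an integer $N\ge1$. There
is a finite dimensional system $(H'_{v},x'_{e},a'_{j})$ with $s<\mu'<t$ such
that, for every label $j$,
\begin{enumerate}
\item $a'_{j}$ and $a_{j}$ have the same spectrum,
\item each eigenvalue of finite multiplicity for $a_{j}$ has the same
multiplicity for $a'_{j}$, and
\item each of the other eigenvalues has multiplicity at least $N$ for $a'_{j}$.
\end{enumerate}
\end{thm}

\begin{proof}
Split off a subspace of dimension $N$ from each infinite dimensional eigenspace.
Perturb each $a_{j}$ slightly so that it has distinct rational eigenvalues on the
resulting pieces, and shrink $(s,t)$ slightly to an interval with rational
endpoints. The original eigenvalues can be restored at the end. It thus suffices
to assume that all data are rational, and to find a finite dimensional system
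with $s<\mu'<t$ which satisfies (2) and has no new eigenvalues. We may also
assume that some $H_{v}$ is infinite dimensional. Let $Q$ and $M$ be as in
Section 2, the lists being the spectra of the $a_{j}$.

We begin by discarding the finite multiplicities. Remove from $\Gamma$ the
vertices with $\dim H_{v}<\infty$, along with their arrows and labels. In each
remaining list keep only the eigenvalues $c_{j,i_{1}}>\cdots>c_{j,i_{q}}$ of
infinite multiplicity. These data determine a quiver $Q^{\circ}$, with its own
slopes and its own window $\W^{\circ}$ for the interval $(s,t)$. Let $f$ be a
complete presentation for $Q^{\circ}$.

Two exact functors relate the two quivers. The functor $\rho$ restricts a
representation of $Q$ to the remaining vertices of $\Gamma$ and to the vertices
$(j,i_{1}),\dots,(j,i_{q-1})$, composing the maps on the legs. The functor $\iota$
goes in the other direction. It assigns to $(j,i)$ the $l$th space of the $j$th
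leg, where $l$ is the largest index with $i_{l}\le i$, and it joins repeated
spaces by identity maps. It assigns $0$ if there is no such $l$, or if the vertex
or label was removed. Up to isomorphism, the range of $\iota$ consists of the
representations which vanish at the removed vertices of $\Gamma$, and whose map
$(j,i-1)\to(j,i)$ is bijective whenever $c_{j,i}$ has finite multiplicity. A
system for $Q^{\circ}$ is also a system for $Q$, and its two representations are
related by $\iota$. Applying Lemma \ref{lem:king} to stable factors, we see that
$\iota\W^{\circ}\subset\W$.

We claim that $f(\rho M)$ is a Fredholm operator. Apply to the given system a
faithful unital representation $\pi$ of the Calkin algebra of
$\bigoplus_{v}H_{v}$. The result is a system for $Q^{\circ}$ with $s<\mu<t$; let
$M^{\pi}$ be its representation. The operator $T=f(\rho M)$ acts between the
ranges of two projections, and its entries are polynomials in the $x_{e}$ and in
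the spectral projections of the $a_{j}$. Therefore $\pi(T)=f(M^{\pi})$, which is
invertible by Corollary \ref{cor:bijective}. Thus $T^{*}T$ and $TT^{*}$ are
invertible modulo compact operators on these two ranges, and the claim follows.

Next we construct an exact sequence
\begin{equation}
0\to M_{1}\to M\to\iota Z\to0\label{eq:cut}
\end{equation}
in which $M_{1}$ is finite dimensional and $f$ is bijective on $Z$. Choose finite
dimensional subspaces $K_{v}\subset H_{v}$ with $x_{e}K_{e^{-}}\subset K_{e^{+}}$,
which contain all the finite dimensional eigenspaces and spaces $H_{v}$. Together
with the spaces $K_{v(j)}\cap M_{(j,i)}$, they form a submodule $M_{0}$. The
quotient $M/M_{0}$ is isomorphic to $\iota Z_{0}$, where $Z_{0}=\rho M/\rho M_{0}$.
By the claim, $f(Z_{0})$ has finite dimensional kernel and cokernel.

Let $Z_{1}\subset Z_{0}$ be a submodule containing the components of finitely many
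vectors which span this cokernel. Then $f$ is surjective on $Z'=Z_{0}/Z_{1}$, and
$\ker f(Z')=\Hom(C_{f},Z')$ is finite dimensional. Let $Z_{2}$ be the sum of the
ranges of all homomorphisms $C_{f}\to Z'$. This is a quotient of a finite power
of $C_{f}$, so $f$ is surjective on $Z_{2}$. Moreover,
$\ker f(Z_{2})=\ker f(Z')$. By the snake lemma, $f$ is bijective on $Z=Z'/Z_{2}$,
and we have (\ref{eq:cut}).

Lemma \ref{lem:vanishing} shows that $M_{1}\in\C_{<t}$. Consider all modules
$X\supset M_{1}$ such that $X/M_{1}$ has a filtration with factors in
$\iota\W^{\circ}$. Each of them belongs to $\C_{<t}$. By (\ref{eq:cut}) and the
description of the range of $\iota$, each of them also satisfies
\begin{equation}
\dim X_{(j,i)}-\dim X_{(j,i-1)}=\dim\ker(a_{j}-c_{j,i})\label{eq:mult}
\end{equation}
whenever the right side is finite. Choose such an $X$ with the least possible
defect, and set $Y=\overline{X}\in\C_{\le s}$. We will prove that $Y=0$.

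Let $W\in\W^{\circ}$. Certainly $\Hom(\iota W,Y)=0$. Suppose that
$\Ext(\iota W,Y)$ contains a nonzero class. The map
$\Ext(\iota W,X)\to\Ext(\iota W,Y)$ is onto, so this class comes from an extension
$0\to X\to X'\to\iota W\to0$. The map $X\to Y$ does not extend to $X'$, and hence
$\overline{X}\to\overline{X'}$ is not an isomorphism. By Lemma \ref{lem:defect},
this contradicts the choice of $X$. Therefore $\Ext(\iota W,Y)=0$.

By (\ref{eq:gY-dual}), the presentation of $Q^{\circ}$ given by
$V\mapsto g_{Y}(\iota V)$ is thus bijective on $\W^{\circ}$. Corollary
\ref{cor:perp} shows that it is bijective on $Z$, so $\Ext(\iota Z,Y)=0$. In view
of (\ref{eq:cut}), every homomorphism $M_{1}\to Y$ extends to $M$, and it is then
zero by Lemma \ref{lem:vanishing}. The surjection $X\to Y$ therefore factors
through $X/M_{1}\in\C_{>s}$, and we conclude that $Y=0$.

We have shown that $X\in\W$. By Lemma \ref{lem:king}, each stable factor of $X$
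comes from a finite dimensional system with $\mu'=u$ for some $u\in(s,t)$. The
direct sum of these systems has the dimension vector of $X$, so it has the
required multiplicities by (\ref{eq:mult}).
\end{proof}

\section{Solution of the Horn Problem}

We return to the separable, infinite dimensional space $H$ of the introduction.

\begin{thm}
\label{thm:horn}For bounded selfadjoint operators $a_{1},\dots,a_{p}$ on $H$ and
$\delta\ge0$, the following are equivalent.
\begin{enumerate}
\item The infimum of $\|\sum_{j}u_{j}a_{j}u_{j}^{*}\|$ over all unitary operators
$u_{j}$ is at most $\delta$.
\item There exist $b_{j}\in\mathcal{O}(a_{j})$ with $\|\sum_{j}b_{j}\|\le\delta$.
\item There exist Hermitian matrices $A_{1,n},\dots,A_{p,n}$ of a common size
$N_{n}$ such that $A_{j,n}$ converges spectrally to $a_{j}$ for each $j$, and
$\limsup_{n}\|\sum_{j}A_{j,n}\|\le\delta$.
\end{enumerate}
In particular, \emph{(\ref{eq:horn})} has a solution if and only if some sequence
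of Horn tuples converges spectrally to $(a_{1},\dots,a_{p})$.
\end{thm}

\begin{proof}
Clearly (2) implies (1). Assume (1). For each $n$ there are selfadjoint operators
$a_{j,n}$ with finite spectra, within $1/n$ of the unitary orbits of the $a_{j}$,
such that $\|\sum_{j}a_{j,n}\|<\delta+1/n$. Apply Theorem \ref{thm:model} with one
vertex, $t=-s=\delta+1/n$, and $N=n$. The resulting matrices $A_{j,n}$ satisfy
\[
s_{k}(\varphi(A_{j,n}))=s_{k}(\varphi(a_{j,n})),\quad k\le n,
\]
for every $\varphi$. The function $a\mapsto s_{k}(\varphi(a))$ is unitarily
invariant, and it is uniformly norm continuous on bounded sets. Thus (3) holds.

Assume now (3). Let $K$ be the Hilbert space ultraproduct of the spaces
$\mathbb{C}^{N_{n}}$ along a free ultrafilter, and let $\widehat{a}_{j}$ be the
operator on $K$ induced by $(A_{j,n})_{n}$. Then
$\|\sum_{j}\widehat{a}_{j}\|\le\delta$. We also have
\[
s_{k}(\varphi(\widehat{a}_{j}))=\lim_{n}s_{k}(\varphi(A_{j,n}))=s_{k}(\varphi(a_{j})).
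\]
Indeed, one inequality follows by taking ultraproducts of approximants of rank
less than $k$. The other follows by taking ultraproducts of $k$-dimensional
subspaces, since $s_{k}(x)$ is the supremum of the lower bounds of $x$ on such
subspaces.

Choose countably many such subspaces which realize these suprema for all $j$,
all $k$, and all polynomials $\varphi$ with rational coefficients. They generate
a separable reducing subspace for the $\widehat{a}_{j}$. The restrictions $b_{j}$
to this subspace satisfy $s_{k}(\varphi(b_{j}))=s_{k}(\varphi(a_{j}))$ for all
continuous $\varphi$. Taking $\varphi=1$, we see that the subspace can be
identified with $H$. The operators $\varphi(b_{j})$ and $\varphi(a_{j})$ always
have the same rank, so $b_{j}$ and $a_{j}$ have the same essential spectrum and
the same multiplicities at isolated eigenvalues. Thus
$b_{j}\in\mathcal{O}(a_{j})$, and (2) holds.

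When $\delta=0$, we can subtract $\sum_{j}A_{j,n}$ from $A_{1,n}$ without
affecting spectral convergence. The last assertion then follows from the solution
of Horn's problem for matrices.
\end{proof}

There are no finite multiplicities in a factor of type III, and the answer takes
a simpler form.

\begin{cor}
Let $a_{1},\dots,a_{p}$ be selfadjoint elements of a countably decomposable factor
of type \emph{III}. The infimum of $\|\sum_{j}u_{j}a_{j}u_{j}^{*}\|$ over unitary
elements of the factor is zero if and only if there are Horn tuples whose
underlying sets converge to the spectra of the $a_{j}$ in the Hausdorff metric.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{thm:model} as above. For sufficiency, embed
the corresponding matrices unitally in the factor, and approximate each $a_{j}$
by an element with finite spectrum. It remains to note that two selfadjoint
elements whose finite spectra are within Hausdorff distance $\eta$ have unitary
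orbits within distance $\eta$. To see this, divide their spectral projections
into nonzero pieces indexed by the pairs of eigenvalues at distance at most
$\eta$, and use the equivalence of all nonzero projections.
\end{proof}

\section{The Spectral Problem}

When only the spectra are constrained, Theorem \ref{thm:span} also provides a
finite certificate for every problem which has no solution.

\begin{thm}
\label{thm:spectral}For nonempty compact sets
$\sigma_{1},\dots,\sigma_{p}\subset\mathbb{R}$, the following are equivalent.
\begin{enumerate}
\item On some nonzero Hilbert space there are selfadjoint operators $a_{j}$, with
spectra in $\sigma_{j}$, such that $\sum_{j}a_{j}=0$.
\item For every $\varepsilon>0$ there are Hermitian matrices $A_{j}$ of a common
size $N\ge1$, with spectra in $\sigma_{j}$, such that
$\|\sum_{j}A_{j}\|<\varepsilon$.
\item Inequality \emph{(\ref{eq:count})} holds for all $m,m'\ge0$ and all
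Hermitian matrices $X_{j},Y_{j}$ of sizes $m,m'$ such that $\sum_{j}X_{j}$ is
positive definite and $\sum_{j}Y_{j}$ is negative definite.
\end{enumerate}
\end{thm}

\begin{proof}
Given (1), approximate $a_{j}$ by an operator with finite spectrum in
$\sigma_{j}$, and apply Theorem \ref{thm:model} to obtain (2). The converse
follows by taking an ultraproduct.

Assume (2), and let $X_{j},Y_{j}$ be as in (3). For small $\varepsilon$, the sum
of the matrices $X_{j}\otimes1-1\otimes A_{j}$ is positive definite. Their
positive spectral subspaces must then span $\mathbb{C}^{m}\otimes\mathbb{C}^{N}$,
so
\[
\sum_{j}\sum_{c}n(X_{j}>c)\ge mN,
\]
where $c$ runs through the $N$ eigenvalues of $A_{j}$. In the same way,
$\sum_{j}\sum_{c}n(Y_{j}<c)\ge m'N$. Adding these inequalities yields
(\ref{eq:count}).

Finally, assume that (2) fails for $\varepsilon=2t$, where $t$ is rational. Fix
$0<\eta<t/p$, and choose finite sets $\sigma'_{j}\subset\mathbb{Q}$ at Hausdorff
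distance less than $\eta$ from $\sigma_{j}$. No matrices with spectra in the
$\sigma'_{j}$ have a sum of norm less than $t$. Consider the quiver defined by one
vertex and these lists. By Lemma \ref{lem:king}, its window for the interval
$(-t,t)$ is zero. Theorem \ref{thm:span} then gives an identity
\[
Dr=\sum_{i}n_{i}\ell_{f_{i}},
\]
where $D>0$ and $n_{i}$ are integers, and the $f_{i}$ are separating. Set
\[
X=\bigoplus_{n_{i}>0}C_{f_{i}}^{n_{i}},\qquad Y=\bigoplus_{n_{i}<0}Y_{f_{i}}^{-n_{i}}.
\]
By (\ref{eq:separating}) and (\ref{eq:weight-bounds}), we have $X\in\C_{\ge t}$,
$Y\in\C_{\le-t}$, and
\begin{equation}
\langle X,V\rangle+\langle V,Y\rangle>0\label{eq:certificate}
\end{equation}
for the representation $V$ of each one dimensional system
$(c'_{1},\dots,c'_{p})\in\prod_{j}\sigma'_{j}$.

Replace $X$ and $Y$ by the direct sums of their stable factors. A simple module
$S$ of infinite slope satisfies $\langle S,V\rangle\le0$, because the leg maps of
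$V$ are injective. Such factors can therefore be omitted from $X$. By Lemma
\ref{lem:king}, $X$ and $Y$ now come from Hermitian matrices $X_{j},Y_{j}$, of
sizes $m,m'$, with $\sum_{j}X_{j}\ge t$ and $\sum_{j}Y_{j}\le-t$. The formula for
the Euler form gives
\[
\langle X,V\rangle=m-\sum_{j}n(X_{j}>c'_{j}),\qquad
\langle V,Y\rangle=m'-\sum_{j}n(Y_{j}<c'_{j}).
\]
Each $c\in\sigma_{j}$ is within $\eta$ of some $c'\in\sigma'_{j}$, and then
\[
n(X_{j}-\eta>c)\le n(X_{j}>c'),\qquad n(Y_{j}+\eta<c)\le n(Y_{j}<c').
\]
By (\ref{eq:certificate}), the matrices $X_{j}-\eta$ and $Y_{j}+\eta$ violate (3).
\end{proof}

For an example, consider $p\ge2$ projections whose sum is a scalar $\gamma$. After
a translation, (\ref{eq:count}) applies with $\sigma_{j}=\{0,1\}$ whenever
$\sum X_{j}>\gamma>\sum Y_{j}$. Let $Y_{j}$ be the coordinate projections in
$\mathbb{C}^{p}$, whose sum is $1$. The projections onto the vertices of a regular
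simplex in $\mathbb{C}^{p-1}$ have sum $p/(p-1)$; let $X_{j}$ be the direct sum of
$p-1$ copies of the $j$th one. The left side of (\ref{eq:count}) is then $p^{2}-p$,
while the right side is $p^{2}-p+1$. We recover the known fact \cite{KRS} that
$\gamma$ cannot lie strictly between $1$ and $p/(p-1)$.

The spectral problem is often posed for a fixed graph, with the eigenvalues as
parameters. In that form it has the following answer, which is valid for any
quiver $\Gamma$ without oriented cycles.

\begin{cor}
Fix $\Gamma$, with at least one label at each vertex, and fix the lengths $k_{j}$.
Let $\Sigma$ be the set of real families $(c_{j,i})$ for which there is a nonzero
system with $\mu=0$ such that the spectrum of each $a_{j}$ is contained in
$\{c_{j,1},\dots,c_{j,k_{j}}\}$. Then $\Sigma$ is the closure of the set of
families for which such a system exists in finite dimensions.
\end{cor}

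\begin{proof}
Since $\Gamma$ has no oriented cycles, the equations $\mu_{v}=0$, used successively
from the sources onward, bound each $\|x_{e}\|$ in terms of the $c_{j,i}$.
Ultraproducts then show that $\Sigma$ is closed.

Given a point of $\Sigma$ and a rational $\varepsilon>0$, move the $c_{j,i}$ by
less than $\varepsilon$ to distinct rational numbers, in such a way that the
modified system satisfies $-\varepsilon<\mu<\varepsilon$. Theorem \ref{thm:model}
gives a nonzero finite dimensional system with the same property. By Lemma
\ref{lem:vanishing}, the stable factors of its representation have slopes in
$(-\varepsilon,\varepsilon)$. By Lemma \ref{lem:king}, any one of them gives a
finite dimensional system with $\mu=u$, where $|u|<\varepsilon$. Subtract $u$ from
one operator $a_{j}$ at each vertex. We obtain a finite dimensional solution for a
family within $2\varepsilon$ of the given one.
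\end{proof}

\end{document}
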